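\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\global\parskip 6pt
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tom}{\tilde\omega}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tp}{\tilde p}
\newcommand{\tw}{\tilde w}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{1cm}
\begin{center}
{\Large\bf The Gott Condition as the Exact Threshold}\\
\vspace*{.2cm}
{\Large\bf for Rotating BTZ Black Hole Formation}\\
\vspace{2cm}
\begin{abstract}
We study the collapse of point particles and rotating dust in
$(2+1)$-dimensional anti-de Sitter gravity, with no symmetry and any number of
particles, when the worldlines belong to a fibration of spacetime by timelike
geodesics. We prove that an event horizon forms if and only if $M\geq|J|$.
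Closed timelike curves arise if and only if $M>|J|$, and the horizon hides
them. The threshold solution is an extremal black hole of non-zero mass, and
the temperature scales with exponent $1/2$. As a special case, we prove
Gundlach's threshold conjecture for two massive spinless particles with total
deficit angle below $2\pi$.
\end{abstract}
\vspace{1cm}
\end{center}
\end{titlepage}

In \cite{BS}, Birmingham and Sen related the formation of the
Ba\~nados--Teitelboim--Zanelli (BTZ) black hole \cite{BTZ} to Gott's condition
for closed timelike curves (CTC's) \cite{Gott}. The product of two particle
holonomies turns hyperbolic when that condition is met, and its trace gives
a horizon radius with critical exponent $1/2$. A trace, however, fixes only the
mass $M$ and angular momentum $J$ of the exterior. To decide whether a horizon
forms, and whether it hides the CTC's, one needs the whole spacetime. This is
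known for two massless particles \cite{Mats,HM}, and for any number of particles
which meet at one point \cite{Lind}; see also \cite{Kras} for two particles of
maximal mass. Gundlach \cite{Gund} computed $M$ and $J$ for the general two-body
system and conjectured, on the strength of \cite{HM}, that the threshold is
$M=|J|$.

In this paper, we prove that $M=|J|$ is the threshold for a class of solutions
with no symmetry. The class covers every off-centre motion of two massive
spinless particles with total deficit angle below $2\pi$. It also contains open
sets of $N$-particle motions for each $N$, and clouds of rotating dust depending
on a free function of two variables. The main step is to narrow the light cones
until the last CTC becomes a closed null geodesic. The equation of that geodesic
forces both the left and the right Gott conditions to hold. The same argument
shows that the transition has a mass gap throughout the class.

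We begin with the solutions, in units where $8G=1$ and $\Lambda=-1$. Let $X$ be
an oriented plane with a complete metric of curvature $K\geq-1$, smooth apart
from finitely many conical points with deficit angles $0<\alpha_k<2\pi$. An
orthonormal coframe $\sigma=\sigma^1+i\sigma^2$ and its connection form $\omega$
satisfy
\be
d\sigma+i\omega\wedge\sigma=0,\qquad d\omega=\sigma^1\wedge\sigma^2-\mu .
\label{str}
\ee
Here $\mu$ is $(K+1)\sigma^1\wedge\sigma^2$ together with a weight $\alpha_k$ at
each conical point. We assume that $\mu\neq0$, and that its smooth part has
compact support away from the conical points. Let $(\ts,\tom)$ be a second
solution of (\ref{str}), smooth away from the conical points, with the same
$\mu$ and with
\be
|\ts(u)|<|\sigma(u)|\quad\text{for all tangent vectors }u\neq0 .
\label{dom}
\ee
The form $\ts$ may be degenerate. A change of frame acts on both pairs alike, so
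$\nu=\omega-\tom$ is frame independent. Lengths and norms always refer to the
metric of $X$. At each conical point we require $\nu\to0$ and
$\ts-\kappa_0\sigma\to0$, for some constant with $|\kappa_0|<1$. Outside a
compact set we require, in polar coordinates,
\be
\begin{gathered}
\sigma=dr+(c+iw)\,d\phi,\qquad \omega=w_r\,d\phi,\qquad w=Ae^{r}+Be^{-r},\\
\ts=q\,d\phi,\qquad\tom=f\,d\phi,
\end{gathered}
\label{end}
\ee
where $A>0$, $B$, $c$, $f$ and the complex function $q$ depend only on $\phi$.
The spacetime is $X\times\mathbb{R}$, with metric
\be
4\,ds^2=-(d\psi+\nu)^2+\bigl|\sigma-e^{i\psi}\ts\bigr|^2 .
\label{met}
\ee
It is non-degenerate by (\ref{dom}), and $\psi\to\psi+2\pi$ is an isometry.

To check the field equations, we recall their Chern--Simons form \cite{CS}.
By (\ref{str}), the $SU(1,1)$ connection
\be
\mathcal{A}=\frac12\begin{pmatrix} i\omega&\sigma\\
\bar\sigma&-i\omega\end{pmatrix}
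\ee
and its counterpart $\tilde{\mathcal{A}}$ both have curvature
$-\frac12\mu\,\mathrm{diag}(i,-i)$. This is unchanged by the gauge rotations
\[
(\sigma,\omega)\to(e^{-i\psi/2}\sigma,\ \omega+\tfrac12d\psi),\qquad
(\ts,\tom)\to(e^{i\psi/2}\ts,\ \tom-\tfrac12d\psi).
\]
Half the difference of the rotated connections is a triad for (\ref{met}),
namely
\[
E^0=\tfrac12(d\psi+\nu),\qquad
E^1+iE^2=\tfrac12(e^{-i\psi/2}\sigma-e^{i\psi/2}\ts).
\]
The equality of the curvatures says that half the sum is the torsion-free spin
connection. Their common value gives Einstein's equations for dust of density
$\rho\geq0$, where $\pi\rho\,E^1\wedge E^2=\mu$. The conical points are spinless
particles of mass $\alpha_k/\pi$. The matter follows the lines
$\{x\}\times\mathbb{R}$, which are geodesics with proper time $\psi/2$.

Conversely, for any dust solution take a comoving frame that is parallel along
the flow. Undoing the two rotations removes the time components of the
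connections, and the field equations then make them time independent. So
(\ref{met}) is the general local solution, and (\ref{dom}), or its mirror image,
is the condition for the absence of caustics. Our global restriction is that the
worldlines can be completed through the vacuum to a fibration by timelike
geodesics. Vacuum fibrations of this kind were built from contracting maps of the
hyperbolic plane in \cite{GK}; see \cite{DMS} for conical singularities. The
stationary case $\ts=0$ appears in \cite{HPR}, and other dust solutions in
\cite{dust}.

We next need the holonomies. For an angle $\theta$ measured from the first leg of
the frame, define the one-forms
\be
a+ib=e^{-i\theta}\sigma,\qquad\lambda=d\theta+\omega-a,\qquad
\text{so that}\quad d\lambda=-\lambda\wedge b-\mu .
\label{lam}
\ee
The same definitions, with an angle $\tilde\theta$, apply to the second pair.
The equation $\lambda=0$ is parallel transport by $\mathcal{A}$, with
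$ie^{i\theta}$ the ratio of the two spinor components. Take a family of paths
$x(s,\tau)$ with fixed endpoints, and transport a fixed initial angle along each.
Then (\ref{lam}) gives
\be
\partial_s\,\lambda(\partial_\tau)
=b(\partial_s)\,\lambda(\partial_\tau)-\mu(\partial_s,\partial_\tau).
\label{mono}
\ee
The quantity $\lambda(\partial_\tau)$ vanishes at the start of the path and
equals $\partial_\tau\theta$ at its end. Thus moving a path to its right never
decreases the final angle, and increases it if mass is crossed. This includes
crossing a particle, which inserts a rotation by $\alpha_k$. A monotonicity of
this type was used for $\Lambda=0$ in \cite{CFGO}.

In a global frame with no winding about the particles, write the holonomy of an
anticlockwise simple loop as
\be
\theta\ \longrightarrow\ \theta+2\pi+\delta(\theta).
\ee
By (\ref{mono}), $\delta>-2\pi$ if the loop encloses mass. Also, if $\delta$ is
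positive somewhere for one loop, then it is so for every loop surrounding it.
There is a simple test for the sign. If an angle field along the loop makes one
full turn and has $\lambda<0$, the transported angle overtakes it, so $\delta>0$
at that angle. If instead $\lambda>0$, then $\delta<0$.

Let $h$ and $\tilde h$ be the holonomies of a large circle. The exterior is
anti-de Sitter space identified by this pair, and its BTZ parameters are given by
\cite{BS,Gund}
\be
p\equiv-\tfrac12\Tr h=\cosh\pi\sqrt{M+J},\qquad
\tp\equiv-\tfrac12\Tr\tilde h=\cosh\pi\sqrt{M-J},
\label{MJ}
\ee
with $M\pm J>-1$. Provided that $\delta$ is negative somewhere, counting fixed
points on the circle gives
\be
\begin{aligned}
\max\delta<0:&\quad |p|<1,&&\text{elliptic},\\
\max\delta=0:&\quad p=1,&&\text{parabolic},\\
\max\delta>0:&\quad p>1,&&\text{hyperbolic}.
\end{aligned}
\label{class}
\ee
The proviso holds for $h$. Indeed, the polar frame (\ref{end}) makes one full
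turn, and the angle $\theta=-\pi/2$ in it has $\lambda=2Ae^r d\phi>0$.

To describe infinity, put $z=e^{-r/2}$ and $e^{i\psi}q=q_1+iq_2$. Then
\be
\begin{aligned}
4z^2ds^2={}&\bigl[2\,dz-z(c-q_1)d\phi\bigr]^2\\
&+\bigl[(2Bz^2+f-q_2)d\phi-d\psi\bigr]
\bigl[(2A-z^2(f+q_2))d\phi+z^2d\psi\bigr].
\end{aligned}
\label{conf}
\ee
This is smooth and Lorentzian at $z=0$. With $\tilde\theta=\pi/2-\psi$ in the
polar frame, the boundary metric is $2A\,d\phi\,\tl$. Its null curves are the
lines of constant $\phi$ and the curves $\tl=0$, and the future cone is
$d\phi\geq0$, $\tl\leq0$. In one circuit of a curve $\tl=0$, the time $\psi$
changes by $-\tilde\delta$.

Since we are concerned with formation, we assume that there is an initial slice
$\Sigma$. By this we mean a graph $\psi=\psi_0(x)$ which is $C^1$ away from the
particles, and is uniformly spacelike up to the particles and, in the metric
(\ref{conf}), up to $z=0$. This excludes eternal time machines such as that of
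\cite{DG}. The boundary circle of $\Sigma$ has $\tl>0$, so $\tilde\delta<0$ on
it, and (\ref{class}) applies to $\tilde h$ as well.

Let $\scri$ be the component of the boundary region $\tilde\delta<0$ that contains
this circle. It is the whole boundary if $\tp<1$. If $\tp\geq1$, it is the strip
between two consecutive closed null curves. In both cases the universal cover of
$\scri$ is a product of two null intervals, and the deck transformation has no
fixed point in either. Hence $\scri$ is conformal to a complete flat cylinder,
with the boundary of $\Sigma$ as a Cauchy circle. The event horizon is the
boundary of the past of $\scri$.

The metric (\ref{conf}) is even in $z$, so we may double the spacetime across its
boundary and apply standard causality theory \cite{HE} to the double. The domain
of dependence $\mathcal{D}(\Sigma)$ is understood in this sense, which
corresponds to reflecting boundary conditions. We can now state our result.

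{\em For every solution (\ref{met}) with an initial slice $\Sigma$, the following
hold.
\begin{enumerate}
\item[(i)] If $M<|J|$, there is no event horizon, and the whole periodic
spacetime is $\mathcal{D}(\Sigma)$.
\item[(ii)] If $M\geq|J|$, then $M>0$ and there is an event horizon. All the
matter is behind it within proper time $\pi$ of $\Sigma$. The region
$\mathcal{D}(\Sigma)$ contains $\scri$, and extends behind the horizon.
\item[(iii)] There are CTC's if and only if $M>|J|$. Those to the future of
$\Sigma$ cannot be seen from $\scri$.
\end{enumerate}}

The proof uses the fact that an achronal causal curve is an unbroken null
geodesic. Such a curve also cannot pass through a particle. For near an event on
the particle, the time needed to follow a path is a constant multiple of its
length, up to a factor $1+o(1)$. Two points at distance $\epsilon$ from the
particle are joined by a path of length at most
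$2\epsilon\cos(\alpha_k/4)(1+o(1))$, which is shorter than the route through the
particle. The same remarks apply to the metrics $g_n$ below.

We first show that {\em a CTC forces $p>1$ and $\tp>1$}. For $n>1$, let $g_n$ be
the metric (\ref{met}) with $\sigma$ replaced by $n\sigma$ and $\nu$ unchanged.
Its future causal curves obey
\be
\dot\psi+\nu(\dot x)\geq\bigl|n\sigma(\dot x)-e^{i\psi}\ts(\dot x)\bigr| .
\label{cone}
\ee
A closed one, whose projection to $X$ has length $L$, therefore satisfies
\be
\oint\nu\ \geq\ \oint\bigl|n\sigma-e^{i\psi}\ts\bigr|\ \geq\ (n-1)L .
\label{flux}
\ee
Consider the set of $n>1$ for which $g_n$ has a CTC. It is open. It contains some
$n_0$ if (\ref{met}) has a CTC. It is bounded by (\ref{flux}), because $|\nu|$
tends to $1$ at infinity and so is bounded. Let $n_*$ be its supremum. Then
$g_{n_*}$ has no CTC.

Take CTC's for a sequence $n\uparrow n_*$, with $n\geq n_0$. We may assume that
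their projections are simple. To see this, perturb a CTC so that its projection
avoids the particles and has finitely many double points. A double point splits it
into two loops, on one of which the change in $\psi$ is not positive. Closing that
loop along the timelike fibre gives a CTC with fewer double points.

These curves have a limit. By (\ref{end}), we can choose a cutoff
$0\leq\chi(r)\leq1$, equal to $1$ near infinity, such that
$|\nu|+|\ts|\leq(1+n_0)/2$ on its support. Subtracting $\oint\chi\nu$ from the
first inequality in (\ref{flux}) gives
\be
\oint(1-\chi)\,\nu\ \geq\ \tfrac12(n_0-1)L .
\ee
Each projection thus meets a fixed compact set. By Stokes' theorem, the left side
is at most the integral of $|d[(1-\chi)\nu]|$ over $X$, so $L$ is bounded. By
(\ref{cone}), the total variation of $\psi$ is at most $2L\sup|\nu|$. Finally, the
projections cannot shrink to a point. On a small ball $\nu$ is exact up to a form
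of small norm, which would contradict (\ref{flux}). After shifting $\psi$ by
multiples of $2\pi$, a subsequence therefore converges to a non-constant closed
causal curve of $g_{n_*}$.

From now on let $n=n_*$. As $g_n$ has no CTC, the limit curve is achronal. It is
thus a closed null geodesic which avoids the particles, and its projection is a
simple loop. The loop is anticlockwise by (\ref{flux}), since
$d\nu=\sigma^1\wedge\sigma^2-\ts^1\wedge\ts^2$ is positive. Define along it
\be
\theta=\arg\bigl(n\sigma-e^{i\psi}\ts\bigr)(\dot x),\qquad
\tilde\theta=\theta-\psi .
\ee
By (\ref{dom}), $\theta$ is within $\pi/2$ of the direction of $\dot x$. Hence
$a(\dot x)>0$, and both angles make one full turn.

On the space of $(x,\theta,\tilde\theta)$, set $\lambda_n=d\theta+\omega-na$ and
$\eta=\lambda_n-\tl$. As $\theta$ varies at fixed $x$ and $\psi$, the form $\eta$
runs through the null covectors of $g_n$, up to scale. It is therefore the
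canonical contact form, and the tangent $u$ to a lifted null geodesic has
$\eta(u)=0$, with $\iota_u d\eta$ proportional to $\eta$. The mass form cancels in
\be
d\eta=-n\lambda_n\wedge b+\tl\wedge\tilde b-(n^2-1)\,a\wedge b .
\ee
Write $k=\lambda_n(u)=\tl(u)$, and note that $nb(u)=\tilde b(u)$ by the definition
of $\theta$. Then
\be
\iota_u d\eta=\tilde b(u)\,\eta-k\,(nb-\tilde b)
-(n^2-1)\bigl[a(u)\,b-b(u)\,a\bigr].
\ee
The last two terms contain no $d\theta$, so their sum must vanish. We evaluate it
on the vector $y$ in $X$ with $a(y)=0$ and $b(y)=1$, and use
$\lambda=\lambda_n+(n-1)a$, to find
\be
\tl(u)=-\frac{n^2-1}{n-\tilde b(y)}\,a(u),\qquad
\lambda(u)=-\frac{(n-1)\bigl(1+\tilde b(y)\bigr)}{n-\tilde b(y)}\,a(u).
\label{key}
\ee
Since $|\tilde b(y)|<1$, both are negative. By our test, $\delta$ and
$\tilde\delta$ are each positive somewhere for this loop, and hence for a large
circle. Thus $p>1$ and $\tp>1$, as claimed.

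Conversely, suppose that $\tp>1$. A boundary curve $\tl=0$ with $\tilde\delta>0$
returns to its initial value of $\phi$ at an earlier $\psi$. Closing it along the
line of constant $\phi$ gives a closed causal curve with corners. This deforms to
a CTC, which can be pushed into the interior. So CTC's exist exactly when $\tp>1$,
and then also $p>1$. By (\ref{MJ}), this proves the first part of (iii).

To treat $\tp=1$, we use a deformation of the data. Take a thin strip in $X$,
avoiding the particles, and foliated by embedded lines which run radially to
infinity at both ends. Let $\zeta$ be constant on each line and rise smoothly from
$0$ to $1$ across the strip. Let $V$ be an $su(1,1)$-valued field which is
$\tilde{\mathcal{A}}$-parallel along each line. The change
\be
\tilde{\mathcal{A}}\ \longrightarrow\ \tilde{\mathcal{A}}+\epsilon V\,d\zeta
\label{shear}
\ee
leaves the curvature exactly as it was. It thus preserves (\ref{str}) and the form
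(\ref{end}). For small $\epsilon$ it also preserves (\ref{dom}) and the initial
slice. A line of the strip factorizes the holonomy as
$\tilde h=\tilde h_1\tilde h_2$, and (\ref{shear}) conjugates one factor relative
to the other. The derivative of $\Tr\tilde h$ at $\epsilon=0$ is, up to sign, the
average over the lines of $\Tr(V[\tilde h_1,\tilde h_2])$.

If $\tp=1$, the matter is not a single particle, so we can choose the strip with
mass on both sides. By the strict form of (\ref{mono}), the factor $\tilde h_2$
advances every angle by an amount strictly between $0$ and $2\pi$. It is thus
elliptic and non-central, and does not commute with the parabolic $\tilde h$. For
a thin strip and suitable $V$, we then have $d\tp/d\epsilon\neq0$. Hence there is a
nearby solution with $\tp>1$ and the same $p$. It has a CTC, so $p>1$. We conclude
that
\be
M\geq|J|\iff\tp\geq1,\qquad\quad M=|J|\iff\tp=1,
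\label{thr}
\ee
and that $M>0$ in both cases. We have also shown that the threshold is a regular
level set of $\tp$.

The existence of the horizon now follows. If $\tp\geq1$, then $\tilde\delta$
vanishes somewhere in every period of $\psi$, so $\scri$ lies below the slice
$\psi=\psi_0+2\pi$. This slice is spacelike and separates the spacetime, and future
causal curves cross it only upwards. No point on or above it can signal to $\scri$,
and each worldline reaches it a proper time $\pi$ after $\Sigma$. If $\tp<1$, then
$\scri$ is the whole boundary, and every point lies in both its past and its
future.

It remains to show that $\scri\subset\mathcal{D}(\Sigma)$. We adapt Hawking's
chronology protection argument \cite{Haw}, and use two published theorems, both
stated in time-reversed form. The first is due to Minguzzi \cite{Ming}: a
past-inextendible, past-incomplete null geodesic confined to a compact set has
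arbitrarily small variations to the past which are past-inextendible timelike
curves with the same limit set. The second is the area theorem of \cite{CDGH}
(Proposition 4.17 and Theorem 6.1). It concerns a closed achronal topological
hypersurface, ruled by past-complete null geodesics, on which the null energy
condition holds. If $S_1$ and $S_2$ are its sections by achronal spacelike $C^2$
hypersurfaces, and $S_2\subset J^+(S_1)$, then the area of $S_2$ is at most that of
$S_1$. In our dimension, area means length.

By time reversal, it is enough to show that the future Cauchy horizon $H$ of
$\Sigma$ does not meet $\scri$. In the double, $H$ is closed, achronal and
symmetric under $z\to-z$. By periodicity and spatial compactness, two points whose
times $\psi$ differ by more than a fixed constant are timelike related. So $H$ is
compact. Suppose that it contains a point $Q\in\scri$, and let $\gamma$ be a
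past-inextendible generator ending at $Q$.

The boundary is totally geodesic, and its null curves through $Q$ meet $\Sigma$.
Therefore $\gamma$ leaves it transversally. It never returns, since there it would
form a corner in $H$ with its mirror image. Nor does it accumulate on the boundary.
A limit geodesic meeting the boundary would lie in it, for the same reason. Being
bounded, it would be a curve $\tl=0$. It would then cross the null line of constant
$\phi$ through $Q$ at a point other than $Q$, and this corner again contradicts
achronality.

The early part of $\gamma$ thus has compact closure in the interior. This closure
consists of generators, and it avoids the particles. By achronality, it projects
injectively to $X$ and has exactly one generator through each point. We obtain a
continuous flow without fixed points on a compact planar set. The
Poincar\'e--Bendixson argument shows that $\gamma$ spirals in the past onto a closed
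generator $\gamma_0$.

A small spacelike disc through a point $o$ of $\gamma_0$ cuts $H$ in a Lipschitz arc
(\cite{CDGH}, Proposition 3.1). Successively earlier crossings $o_j$ of $\gamma$
converge monotonically to $o$ along this arc. Let $I_j$ be the open subarc between
$o$ and $o_j$. For large $j$, the generators through $I_j$ follow $\gamma_0$ for one
turn into the past. They cannot cross $\gamma$ or $\gamma_0$, so they arrive in
$I_{j+1}$. By induction, they stay near $\gamma_0$ for ever.

These generators are past complete. Otherwise Minguzzi's theorem would give a
past-inextendible timelike curve which starts in $\mathcal{D}(\Sigma)$, above
$\Sigma$, and misses $\Sigma$. We may now apply the area theorem to the strip of $H$
between $\gamma_0$ and $\gamma$, unwound in the universal cover of a thin tube about
$\gamma_0$. It says that $I_j$ is no longer than $I_{j+1}$. But $I_{j+1}$ is a proper
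subarc of $I_j$. This contradiction proves that $\scri\subset\mathcal{D}(\Sigma)$.
Every point above $\Sigma$ that is visible from $\scri$ is then in
$\mathcal{D}(\Sigma)$, and similarly with time reversed. This completes (i) and (iii).

For the last assertion of (ii), suppose that $\mathcal{D}(\Sigma)$ did not extend
behind the event horizon. The event horizon would then coincide with $H$. It would
project onto the closed disc formed by $X$ and its boundary, and would meet the
boundary in the closed null curve at the top of $\scri$. Generators of an event
horizon continue to the future, and those of $H$ to the past, so each point would be
interior to a unique generator. This gives a continuous, nowhere vanishing vector
field on a disc, tangent to its edge, which is impossible. The proof is complete.

We now construct solutions to which the result applies. Choose $N\geq2$ deficit
angles with $\phi_0\equiv\pi-\frac12\sum\alpha_k>0$, positive lengths
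$d_1,\dots,d_{N-1}$, and a constant $0\leq\kappa<1$. Let $\phi$ have period $2\phi_0$.
Choose $N-1$ disjoint closed intervals in $(0,\phi_0)$, in increasing order. Let
$\ell(\phi)\geq0$ be smooth, positive exactly in their interiors, with integral $d_k$
over the $k$-th. On that interval put
\be
c+iw_0=\ell\,e^{i\beta},\qquad
\beta=\pi-\phi-\tfrac12(\alpha_1+\dots+\alpha_k)\in(0,\pi),
\ee
and put $c=w_0=0$ elsewhere in $[0,\phi_0]$. Extend $c$ as an odd function and $w_0$
as an even one. Finally, let $m(r,\phi)\geq0$ be any smooth function with compact
support in $r>0$ and $\int m\,dr<1$. For $r>0$ we set
\be
\begin{aligned}
\sigma&=dr+(c+iw)\,d\phi,&\omega&=w_r\,d\phi,&w_{rr}&=w-m,\\
\ts&=\kappa\bigl[dr+(c+i\tw)\,d\phi\bigr],\quad&\tom&=\tw_r\,d\phi,\quad&
\tw_{rr}&=\kappa^2\tw-m,
\end{aligned}
\label{ex}
\ee
with $w=\tw=w_0$ and $w_r=\tw_r=1$ at $r=0$. Both pairs solve (\ref{str}), with
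$\mu=m\,dr\wedge d\phi$.

At $r=0$, the $k$-th interval is a geodesic edge of length $d_k$, because
$d\beta+\omega=0$ on it. Each complementary interval collapses to a vertex. Adding the
angle swept by the rays at the $k$-th vertex to the angles that they make with the
adjacent edges gives $\pi-\alpha_k/2$. Hence the identification
$(0,\phi)\sim(0,-\phi)$ produces a plane with a chain of $N$ particles, of deficit
angles $\alpha_k$. For dust alone, we take instead $c=w_0=0$ and $\phi_0=\pi$, and
then $r=0$ is a regular centre.

To verify the remaining conditions, let $P=1-\int_0^r m>0$. Then
\[
w_r=P+\int_0^r w,\qquad \tw_r=P+\kappa^2\int_0^r\tw .
\]
It follows that $0<\tw\leq w$, which gives (\ref{dom}). Moreover, $W=w-\int_0^r w$
satisfies $W_r=P-W$ and $W(0)\geq0$. So $W$ is positive for $r>0$ and has a positive
limit at infinity. Therefore
\be
0\ \leq\ w_r-\tw_r\ \leq\ \int_0^r w\ =\ w-W .
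\label{ineq}
\ee
The metric induced on $\psi=\pi$ is
\be
4\,ds^2=(\sigma^1+\ts^1)^2+\bigl[(w+\kappa\tw)^2-(w_r-\tw_r)^2\bigr]d\phi^2 ,
\ee
and the bracket is at least $wW$. This will be our initial slice.

Two adjustments put these data in the required form. Far outside the matter, replace
$r$ in the second pair by a smooth function $R(r)$, with $0\leq R'\leq1$, which equals
$r$ up to a large radius and is eventually constant. This gives (\ref{end}), and
preserves (\ref{str}), (\ref{ineq}) and the holonomy. It also preserves (\ref{dom}),
since now $|\ts|\leq\kappa+|c|/w$. The slice is spacelike up to the boundary because
$z^2wW$ has a positive limit. Next, as $r\to0$ we have $\tw/w\to1$, and $|\nu|\leq r$ by
(\ref{ineq}). So the conditions at the particles hold, and $\tilde{\mathcal{A}}$ is
continuous and flat across the edges. Near an open edge it equals $g^{-1}dg$ with $g$ of
class $C^1$. Smoothing $g$ changes it by an arbitrarily small amount, tending to zero at
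the particles, and the strict inequalities survive.

These families cross the threshold. At $\kappa=0$ we have
$\tilde\delta=-\oint P\,d\phi<0$, while $\tp\to p$ as $\kappa\to1$. So whenever $p>1$,
varying $\kappa$ gives solutions with $M<|J|$, $M=|J|$ and $M>|J|$. For dust, it is
enough that $\int me^r dr>1$ for every $\phi$. Indeed, outside the matter
$e^r(w_r-w)=1-w_0-\int me^rdr$, so the angle $\theta=\pi/2$ has $\lambda<0$. For
particles alone, it is enough that $d_1$ be large, by (\ref{mono}) and (\ref{two})
below. The chain arrangement is not essential. Applying (\ref{shear}) to $\mathcal{A}$
or $\tilde{\mathcal{A}}$, with a strip that separates one particle from the others,
conjugates the left or right holonomy of that particle by any small element. Hence all
nearby positions and momenta also belong to our class.

Let us now specialize to two particles. A timelike geodesic of anti-de Sitter space is
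a pair of points in the hyperbolic plane \cite{GK}, namely the centres of the left and
right rotations about it. The relative motion of two geodesics is thus fixed by two
distances $d$ and $\tilde d$, which are equal precisely when the geodesics collide.
Otherwise we may take $d>\tilde d$, after a reflection. The solution (\ref{ex}) with
$m=0$, $d_1=d$ and $\kappa=\tilde d/d$ therefore realizes every off-centre motion with
$\alpha_1+\alpha_2<2\pi$. Integrating the triad and the spin connection along the edge
at $\psi=0$ gives the distance of closest approach $b_0=(d-\tilde d)/2$, and the relative
rapidity there, $2\xi=(d+\tilde d)/2$. The trace of a product of two rotations gives
\be
p,\ \tp\ =\ \sin\frac{\alpha_1}{2}\sin\frac{\alpha_2}{2}\,\cosh(2\xi\pm b_0)
-\cos\frac{\alpha_1}{2}\cos\frac{\alpha_2}{2},
\label{two}
\ee
as in \cite{BS,Gund}. By (\ref{thr}), the particles form a black hole if $\tp\geq1$, and
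an eternal, globally hyperbolic binary if $\tp<1$. This proves the conjecture of
\cite{Gund} for such particles, and shows that a horizon is present at the threshold
itself. For equal masses, a horizon forms exactly when
\be
\sin\frac{\alpha}{2}\,\cosh\Bigl(\xi-\frac{b_0}{2}\Bigr)\geq1 .
\ee

We can also read off the critical behaviour, for any solution in our class. Near the
threshold, the radii of the exterior BTZ metric satisfy $r_+\pm r_-=\sqrt{M\pm J}$, and
its temperature is $T=(r_+^2-r_-^2)/2\pi r_+$. Consider a smooth family which crosses
$\tp=1$ transversally. We have shown that $p$ has a value $p_*>1$ at the crossing, so the
critical radius $r_*=(\mathrm{arccosh}\,p_*)/2\pi$ is positive. Expanding (\ref{MJ}), we
find
\be
r_+=r_*+\frac{(\tp-1)^{1/2}}{\sqrt2\,\pi},\qquad
T=\frac{\sqrt2}{\pi^2}\,(\tp-1)^{1/2},\qquad
M=2r_*^2,
\ee
each with an error $O(\tp-1)$. The black hole is thus born extremal, at finite size. The
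exponent $1/2$ of \cite{BS} governs its departure from extremality. In the two-body
problem, a black hole of vanishing size requires the head-on limit $b_0\to0$, where $p$
and $\tp$ reach $1$ together.

In conclusion, for the solutions (\ref{met}) the single Gott condition $\tp\geq1$ is
necessary and sufficient for a horizon. Its strict form is necessary and sufficient for
a time machine, which the horizon conceals. This establishes the picture proposed in
\cite{BS}, and found for two massless particles in \cite{HM}, for massive particles and
dust without symmetry. Chronology protection for stationary rotating dust was studied in
\cite{Raey}. Extremal black holes were shown to lie on the collapse threshold of charged
matter in four dimensions in \cite{KU}, and the third law and collapse for BTZ black
holes are studied in \cite{MRS}. We have not treated massless or spinning particles, pairs
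with $\alpha_1+\alpha_2\geq2\pi$, or many-body motions which admit no fibration of the
above kind. We also make no claim of universality for other matter; a scalar field, for
example, shows a different exponent \cite{PC}.

\begin{thebibliography}{99}
\bibitem{BS} D. Birmingham and S. Sen, Phys. Rev. Lett. 84 (2000) 1074,
hep-th/9908150.
\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. 69 (1992)
1849; M. Ba\~nados, M. Henneaux, C. Teitelboim and J. Zanelli, Phys. Rev. D48 (1993)
1506.
\bibitem{Gott} J. R. Gott, Phys. Rev. Lett. 66 (1991) 1126.
\bibitem{Mats} H.-J. Matschull, gr-qc/9809087.
\bibitem{HM} S. Holst and H.-J. Matschull, gr-qc/9905030.
\bibitem{Lind} E. J. Lindgren, arXiv:1512.05696; arXiv:1611.02973.
\bibitem{Kras} K. Krasnov, hep-th/0202117.
\bibitem{Gund} C. Gundlach, {\em The two-body problem in 2+1 spacetime dimensions with
negative cosmological constant: two point particles}, arXiv:2407.04853.
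\bibitem{CS} A. Ach\'ucarro and P. K. Townsend, Phys. Lett. B180 (1986) 89;
E. Witten, Nucl. Phys. B311 (1988) 46.
\bibitem{GK} F. Gu\'eritaud and F. Kassel, Geom. Topol. 21 (2017) 693;
J. Danciger, F. Gu\'eritaud and F. Kassel, arXiv:1306.2240.
\bibitem{DMS} F. Diaf, A. Mesbah and N. Sagman, arXiv:2511.10570.
\bibitem{HPR} O. Hul\'{\i}k, T. Proch\'azka and J. Raeymaekers, arXiv:1612.03879.
\bibitem{dust} J. D. Barrow, D. J. Shaw and C. G. Tsagas, Class. Quantum Grav. 23
(2006) 5291; C. Vaz and K. R. Koehler, arXiv:0805.1908.
\bibitem{CFGO} S. M. Carroll, E. Farhi, A. H. Guth and K. D. Olum, Phys. Rev. D50
(1994) 6190.
\bibitem{DG} S. DeDeo and J. R. Gott, gr-qc/0212118.
\bibitem{HE} S. W. Hawking and G. F. R. Ellis, {\em The Large Scale Structure of
Space-Time}, Cambridge University Press, 1973.
\bibitem{Haw} S. W. Hawking, Phys. Rev. D46 (1992) 603.
\bibitem{Ming} E. Minguzzi, {\em Completeness of Cauchy horizon generators},
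J. Math. Phys. 55 (2014) 082503, arXiv:1406.5909, Theorem 2.1.
\bibitem{CDGH} P. T. Chru\'sciel, E. Delay, G. J. Galloway and R. Howard,
{\em Regularity of horizons and the area theorem}, Ann. Henri Poincar\'e 2 (2001) 109,
gr-qc/0001003.
\bibitem{Raey} J. Raeymaekers, D. Van den Bleeken and B. Vercnocke, arXiv:0911.3893;
J. Raeymaekers, arXiv:1106.5098.
\bibitem{KU} C. Kehle and R. Unger, {\em Extremal black hole formation as a critical
phenomenon}, arXiv:2402.10190.
\bibitem{MRS} A. M. McSharry, H. S. Reall and J. E. Santos, arXiv:2609.25218.
\bibitem{PC} F. Pretorius and M. W. Choptuik, Phys. Rev. D62 (2000) 124012.
\end{thebibliography}

\end{document}
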